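\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\wh}{\widehat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Littlewood Polynomials with Nearly Minimal $L^4$ Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}
We show that for every $\epsilon>0$ and every large $n$, some polynomial $f$ of degree $n-1$ with coefficients in $\{1,-1\}$ satisfies $\|f\|_4/\|f\|_2\le 1+\exp(-(\log n)^{1/2-\epsilon})$ on the unit circle. Hence the largest merit factor of a binary sequence of length $n$ is at least $\exp((\log n)^{1/2-o(1)})$. That the ratio can tend to $1$ was proved recently, without a rate.

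\section{Introduction}
A \emph{Littlewood polynomial} of length $n$ is a polynomial $f$ of degree $n-1$ whose coefficients are all $1$ or $-1$. Let $\|f\|_\alpha$ be its $L^\alpha$ norm for the normalized measure on the unit circle, so that $\|f\|_4\ge\|f\|_2=\sqrt n$. The problem of how nearly equality can hold goes back to Littlewood~\cite{L66}. It is often phrased in terms of the \emph{merit factor} $\|f\|_2^4/(\|f\|_4^4-\|f\|_2^4)$, whose denominator is the sum of the squared autocorrelations of the coefficients at nonzero shifts.

The limit of $\|f\|_4^4/\|f\|_2^4$ is $4/3$ for the Rudin--Shapiro polynomials~\cite{L68} and $7/6$ for suitably rotated Fekete polynomials~\cite{HJ}. Jedwab, Katz, and Schmidt~\cite{JKS} lowered it to a number less than $22/19$, corresponding to merit factor $6.34\ldots$, by periodically extending the rotated Fekete polynomials. Golay~\cite{Golay} had predicted that the merit factor is bounded. This was refuted in 2026 by OpenAI~\cite{OA1}, \cite{OA2}, who showed that even $\|f\|_\infty/\|f\|_2$ can tend to~$1$. The argument of \cite{OA1} fixes its auxiliary data before letting $n$ grow, and no rate is asserted there. We obtain the following rate.

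\begin{theorem}\label{Main}
Let $\epsilon>0$. For every sufficiently large $n$ there is a Littlewood polynomial $f$ of length $n$ such that
\[
\|f\|_4/\|f\|_2\le 1+\exp\big(-(\log n)^{1/2-\epsilon}\big).
\]
Consequently the largest merit factor at length $n$ is at least $\exp((\log n)^{1/2-o(1)})$.
\end{theorem}

One would like the merit factor to grow like a power of $n$. We do not prove this, and our method gives no comparable bound for $\|f\|_\infty$.

We construct functions, called windows, of a phase and of a point in a finite group. Their values are close to $\pm1$, and their spectra become flat when the phase is made quadratic. Section~\ref{Systems} reduces the error of a window from $2^{-a}$ to $2^{-La}$, for a large constant $L$, while multiplying the logarithm of its size by roughly $O(L)$. Section~\ref{Combining} shows how one window can carry the finite variable of another, and in Section~\ref{Final} two windows carry their own finite variables, which leaves an ordinary polynomial. Error $2^{-a}$ takes $a^{1+o(1)}$ primes with $a^{1+o(1)}$ digits each on average, and this is the source of the exponent $1/2$.

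No theorem of \cite{OA1} is assumed, but we take several ideas from it: relaxing the coefficients to $[-1,1]$, the update $F\mapsto F+\frac12(1-F^2)\xi$, and sampling an auxiliary polynomial along a quadratic phase so that its Fourier modes occupy disjoint intervals. Quadratic phases in this subject go back to \cite{L66}, \cite{Kahane}, \cite{BB}. Our finite patterns are variants of the difference sets of McFarland~\cite{McF} and Dillon~\cite{Dillon}. The potential $\sqrt{1-F^2}$ is borrowed from channel polarization~\cite{Arikan}. Discrepancy theory, and corrections whose Fourier transform is perpendicular to a given one, were applied to Littlewood polynomials in~\cite{BBMST}.

\section{Patterns, Windows, and Systems}
Write $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. We use $\E$ and $\mu$ for uniform averages and probability measures, and $C,c$ for positive absolute constants that may change from line to line.

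Everything depends on a large integer $X$. By Hoheisel's theorem for progressions \cite[Chapter~IX]{Prachar}, there is $c_0\in(0,1/10)$ such that $[N,N+N^{1-c_0}]$ contains at least $\sqrt N$ primes congruent to $1$ modulo $4$ when $N$ is large. A quantity is \emph{negligible} if it is at most $X^{-c_0+o(1)}$. We write $u\approx v$ and $u\lesssim v$ for $u=v$ and $u\le v$ up to a negligible relative error, and \emph{almost all} means all but a negligible proportion.

In the application in Section~\ref{Final}, only $(\log X)^{O(1)}$ primes are used, all groups have order at most $\exp((\log X)^3)$, and the parameters called $a,d,S,S'$ below are $o(\log X)$. We assume this throughout. The constructions are nested $O(\log\log X)$ deep, and each magnifies the relative errors of its inputs by at most $(\log X)^{O(1)}$, so negligible errors stay negligible.

\subsection*{Patterns}
A \emph{group} is always $Y=(\Z/Q\Z)^2$, where $Q$ is a product of distinct primes that exceed $X$ and are $1$ modulo $4$. For a frequency $\eta\in\wh Y=(\Z/Q\Z)^2$ put $\langle\eta,y\rangle=\eta\cdot y/Q$ and $\wh v(\eta)=\E_y v(y)e(-\langle\eta,y\rangle)$. Every construction uses primes not used before. We identify a product of groups with a single group in such a way that a frequency corresponds to its reductions modulo the factors. A \emph{cone} is a set of frequencies invariant under multiplication by the units modulo $Q$.

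A \emph{pattern of height $h$} is a function $v:Y\to\{0,1,-1\}$ for which $|Y||\wh v|^2$ equals $h$ on some set, its \emph{spectrum}, and vanishes elsewhere. The measure of its support is then $h$ times that of its spectrum. It is a \emph{mask} if its support is almost all of $Y$, and it is \emph{flat} if its spectrum is almost all of $\wh Y$. Heights multiply under tensor products.

Let $\chi$ be the Legendre symbol modulo $p$, and choose a generator $g$ for each line through the origin of the \emph{plane} $\F_p^2$. The \emph{row} of this line is $y\mapsto\chi(g\cdot y)$. Its \emph{cell} is the function equal to $\chi(u)$ at $ug$ and to $0$ off the line. By the evaluation of the Gauss sum, the row is a mask of height $p$ whose spectrum is the punctured line, and the cell is a flat pattern of height $1/p$. Rows, cells, and their sums and tensor products are even, so they have real Fourier coefficients.

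For $N\ge X^2$, a \emph{block of size $N$} is a product of two planes whose primes are at least $\sqrt N$ and $\approx\sqrt N$. Its cells are the products of two cells. They are flat of height $\approx1/N$, and their disjoint supports cover almost all of the block. Matching cells of one plane with rows of the other, and adding the products, gives a flat mask on the block.

A \emph{router} with parameters $(N_1,N_2,N_3;q)$ is the product of three blocks of sizes $N_1,N_2,N_3$ and a plane $\F_q^2$. The \emph{channel} of a row of $\F_q^2$ is the set of frequencies whose last component lies in the spectrum of that row. Given $i$ and a set of at most $N_i$ rows, multiply each row by a different cell of block $i$ and by the flat masks of the other two blocks, and add. The result, a \emph{pattern of type $i$} on these rows, has height $\approx q/N_i$, and its spectrum is almost all of their channels. It is a mask if the number of rows is $\approx N_i$.

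\subsection*{Signals and windows}
Fix a further prime $P\approx X$, and put
\[
\Pi=\T\times\F_P^*,\qquad \Sigma=(0,\tfrac12)\times\F_P^*\subset\Pi .
\]
A \emph{signal of complexity at most $K$} on a group $G$ is a function
\[
F(t,x,y)=\sum_{0<|k|\le K}\ \sum_{\eta\in\wh G}\wh F(k,x,\eta)\,e(kt+\langle\eta,y\rangle)
\]
from $\T\times\Sigma\times G$ to $[-1,1]$, together with sets $A_x\subseteq G$ such that $F(t,x,y)=0$ for $y\notin A_x$. All data depending on $x=(s,\lambda)$ must be step functions of $s$, with at most $K$ common steps, whose endpoints we ignore. The \emph{defect} of $F$ is
\[
\max_x\ \E_{t,y}\,1_{A_x}(y)\big(1-F(t,x,y)^2\big).
\]

The \emph{mode} $(k,x,\eta)$ has \emph{position} $(kx,\eta)\in\Pi\times\wh G$ and \emph{density} $2|G||\wh F(k,x,\eta)|^2/|k|$. A \emph{chart} for $F$ is a set of modes with distinct positions that contains every mode with nonzero coefficient and is invariant under $(k,\eta)\mapsto(-k,-\eta)$. The density at a position is that of the mode occupying it, or $0$ if there is none. Since multiplication by $k$ stretches measure by $|k|$, Parseval's identity gives
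\begin{equation}\label{Parseval}
\E F^2=\text{the mean density over all positions}.
\end{equation}

A \emph{window of height $h$} is a signal with a chart whose density is $\lesssim h$ at all positions and $\approx h$ at almost all. By \eqref{Parseval}, $h\lesssim1$. A \emph{plain} window is defined in the same way with the factor $\F_P^*$ omitted. A plain window is a window, independent of $\lambda$, for any new prime $P$. Conversely a window $F$ on $Y$ gives the plain window
\[
F\big(t+\lambda y_0/P,(s,\lambda),y\big)\qquad(0\text{ if }\lambda=0)
\]
on $Y\times\F_P^2$, where $(y_0,\lambda)\in\F_P^2$. Indeed its $y_0$-frequency is $k\lambda$, and densities are unchanged. We pass between the two forms without comment. A window on $Y\times Y^+$ \emph{retains} a window on $Y$ over $\Gamma\subseteq\wh{Y^+}$ if, for each fixed frequency in $\Gamma$, it has the same chart.

\subsection*{Systems}
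A \emph{list of height $T$} consists of $J\le T$ rows $v_j$ on planes $Z_j$ (not necessarily distinct) whose primes are $\approx T$. We also allow the \emph{trivial list}, where $J=T=1$, the group $Z_1$ is trivial, and $v_1=1$. A \emph{system of height $h$} for the list consists of
\begin{itemize}
\item a group $Y$, and disjoint symmetric sets $B,\Phi_1,\dots,\Phi_J$ covering almost all of $\wh Y$;
\item an even mask on $Y$ whose spectrum is contained in $B$ and is almost all of $B$;
\item signals $F_{j,\alpha}$ on $Z_j\times Y$, for $1\le j\le J$ and $0\le\alpha\le1$.
\end{itemize}
We require the following, where ``over'' refers to the $Y$-frequency.
\begin{enumerate}
\item[(S1)] $F_{j,\alpha}$ has a chart that is independent of $\alpha$ and lies over $B\cup\Phi_j$.
\item[(S2)] Over $\Phi_j$ the density is $\lesssim h$ at all positions and $\approx h$ at almost all.
\item[(S3)] Over $B$ the chart consists of the modes with $k=\pm1$ and $Z_j$-frequency in the spectrum of $v_j$. Their coefficients are real. Their densities are all $\lesssim\alpha^2h$, and almost all are $\approx\alpha^2h$.
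\end{enumerate}
The exceptional sets must not depend on $\alpha$, and the steps in $s$ must not depend on $j$ or $\alpha$. Thus a system completes a cosine of adjustable amplitude by terms whose densities essentially do not depend on that amplitude.

The defect of the system is the supremum of the defects of its signals, and its \emph{yield} is $h\mu(B)/T$. By \eqref{Parseval} we have $h\mu(\Phi_j)\lesssim1$ and $h\mu(B)\lesssim T$, so $h\lesssim2T$. All lists will have $T\le X^b$, for a parameter $b\ge10$ fixed in Section~\ref{Final}. A system or window with group $Y$ has \emph{cost at most $S$} if $|Y|\le X^{bS}$ and its complexity is at most $2^S$.

The variable $\lambda$ is present for the sake of the next lemma.

\begin{lemma}\label{Placement}
Let $M\ge3$, and let $\cK$ be a symmetric set of nonzero integers in $[-K,K]$ that are distinct modulo $M$. Let $0<\omega\le1/2$, with $MK/\omega=X^{o(1)}$, and put $V=\lceil 2(1-\omega)P/(MK)\rceil$. There are sets $\cU(x)\subseteq\F_P$ of size $V$ for $x\in\Sigma$, constant in $s$ on each of $\lceil MK/\omega\rceil$ equal steps, such that for each $u\in\F_P$ the map $(k,x)\mapsto kx$ is injective on
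\[
\cC_u=\{(k,x):k\in\cK,\ u\in\cU(x)\}.
\]
\end{lemma}
\begin{proof}
Put $\phi_u(s,\lambda)=s+u\lambda/P\in\T$, and let $I$ be the open arc of length $1/(MK)$ centered at $1/M$. For each $\lambda$ and each step, at least $V$ values of $u$ satisfy $\phi_u(x)\in I\cup-I$ throughout the step. Let $\cU(x)$ consist of $V$ of them.

Suppose $kx=k'x'$ for two members of $\cC_u$. Negating either pair if necessary, we have $\phi_u(x),\phi_u(x')\in I$. The arc $kI$ lies within distance less than $1/(2M)$ of $k/M$, so $k=k'$. It follows that $\phi_u(x)=\phi_u(x')$ and $\lambda=\lambda'$, whence $x=x'$. As $\Sigma$ and $-\Sigma$ are disjoint, the original pairs were equal.
\end{proof}

\section{Systems with Small Defect}\label{Systems}
We first reach a fixed defect, with no control on the constant in the cost.

\begin{proposition}\label{Base}
Let $0<\delta<1/10$ be fixed. Every list has a system of defect at most $\delta$, yield $\approx1/80$, and cost $O_\delta(1)$, in which $B$ is a cone.
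\end{proposition}
\begin{proof}
Begin with a router $Y$ with parameters $(10q,q,q;q)$, where $q\approx X^3$. It has a flat pattern $u_0$ of type $1$, whose height is $\approx1/10$, and a flat mask of type $2$. The signals $\frac\alpha2\cos(2\pi t)\,v_j\otimes u_0$, with $A_x$ the support of $v_j\otimes u_0$, form a system with $B=\wh Y$, height $T/80$, and defect $\lesssim1/10$.

Put $\tau=\delta/10$, $\nu=c\tau^3$ with $c$ small, and $r=\lceil1/(5\nu\tau)\rceil$. We modify the system in $r$ rounds, so that after $i$ rounds every signal has $|F|\le1-\tau+i\tau/r$ and $\mu(A_x)\le1/2$.

Consider one round. Write $F=F_{j,\alpha}$ and $G=Z_j\times Y$, and fix an integer $D\approx\tau|G|$ independent of $j$. Call $y\in G$ \emph{slack} at $x$ if $\E_t(1-F(t,x,y)^2)\ge8\tau$. Every point outside $A_x$ is slack. Choose $D$ slack points $y_1,\dots,y_D$, as many as possible from $A_x$, and $D$ further points $y'_1,\dots,y'_D$ outside $A_x$.

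At $y_l$ we have $|F|\le1-3\tau$ for a set of $t$ of measure at least $2\tau$. Divide $\T$ into $m_0$ equal arcs, with $m_0$ large in terms of $\tau$ and the complexity. By Bernstein's inequality, there are $\lceil\tau m_0\rceil$ arcs within distance $1/m_0$ of which $|F|\le1-2\tau$. Take a large multiple $m$ of $\lceil\tau m_0\rceil$, and then a much larger $K\equiv m\pmod{2m+1}$. Lemma~\ref{Unimodular} below gives numbers $a_{l,k}$ of modulus $1$ for which
\[
g_l(t)=2\,\mathrm{Re}\sum_{K-m<k\le K}a_{l,k}\sqrt{\frac{\nu k}{2mK}}\;e(kt)
\]
satisfies $|g_l|\le C\sqrt{\nu/\tau}\le\tau$ everywhere, and $|g_l|\le\tau/r$ wherever $|F(t,x,y_l)|>1-2\tau$.

Apply Lemma~\ref{Placement} to the frequencies of $g_l$, with $M=2m+1$ and $\omega=\nu/10$. A point of $\Pi$ has altogether $k$ preimages in $\Sigma$ under multiplication by $k$ and $-k$. So the number of $u$ for which it lies in the image of $\cC_u$ is
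\[
V\sum_{K-m<k\le K}k\ \ge\ (1-\nu/5)P.
\]
Put $R=X^2$, and adjoin a router with
\[
N_2=VR,\quad N_3=PR,\quad N_1\approx h|G|mKN_2/\nu,\quad q\approx N_1+JDPR,
\]
where $q$ is at least the last quantity. Let $\sigma$ be a mask of type $1$ on $N_1$ rows. Allot $R$ of the other rows to each triple $(j,l,u)$. Let $w_l$ be a mask of type $2$ on the rows of the triples $(j,l,u)$ with $u\in\cU(x)$. Let $w'_l$ be a pattern of type $3$ on the rows of those $(j,l,u)$ for which $x$ is not in the image of $\cC_u$. Choose these patterns independently of $\alpha$. The new signal is
\[
F\otimes\sigma+\sum_{l=1}^D\Big(g_l(t)\,1_{y_l}\otimes w_l+\rho\cos(2\pi t)\,1_{y'_l}\otimes w'_l\Big),
\qquad \rho^2=\frac{2\nu P}{mKV}\le3\nu .
\]
The new $A_x$ consists of everything above $A_x\cup\{y_1,\dots,y_D\}$, together with the supports of the $1_{y'_l}\otimes w'_l$.

In a channel of $(j,l,u)$, the term with $g_l$ occupies the image of $\cC_u$ once, and the cosine occupies its complement once. Their densities are $\lesssim$, and almost always $\approx$,
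\[
\frac{\nu}{|G|mK}\cdot\frac q{N_2}=\frac{\rho^2}{2|G|}\cdot\frac q{N_3}\approx h\,\frac q{N_1}.
\]
So we have a system of height $hq/N_1$: multiply $B$ and the $\Phi_j$ by the channels of $\sigma$, add to $\Phi_j$ everything over the channels allotted to $j$, and multiply the mask by $\sigma$. The yield is unchanged and the bound on $|F|$ is maintained.

By orthogonality, a round increases $\E_{t,y}F^2$ by between $\frac9{10}\nu\tau$ and $\frac{11}{10}\nu\tau$. The cosines add $\lesssim\nu\tau/5$ to $\mu(A_x)$. Hence, if all $y_l$ lie in $A_x$, the defect at $x$ falls by at least $\nu\tau/2$. Otherwise all slack points of $A_x$ were chosen, and the new defect at $x$ is at most $10\tau$. After $r$ rounds the defect is therefore at most $\delta$. Throughout, $\mu(A_x)$ is the sum of $\E_{t,y}F^2\le1/3$ and the defect at $x$, so it is at most $1/2$. Finally, $m$ and $K$ are bounded in terms of $\delta$, and each round raises $XT|Y|$ to at most a bounded power.
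\end{proof}

The next result is the main step. What matters in the cost bound is that $S'$ has coefficient $1$.

\begin{proposition}\label{Refine}
Let $C\le a\le d$ and $\gamma=2^{-a/10}$. Suppose we are given either a system of yield at least $1/100$ for a list of height $T$, or a window of height at least $1/100$, in which case put $T=1$. Let it have height $h$, defect at most $2^{-a}$, and cost at most $S$. Suppose that $T'=TX^6\le X^b$, and that every list of height $T'$ has a system of yield at least $1/100$, defect at most $\delta'$, and cost at most $S'$.

Then there is a system for the same list, or a window, with defect at most $2^{-d}+\gamma\delta'$ and cost at most $S'+C(S+d)$. For a system, the yield is multiplied by $\approx1-\gamma$. For a window, the new one retains the old one over a set of measure $\approx(1-\gamma)h/h^\sharp$, where $h^\sharp$ is the new height.
\end{proposition}
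\begin{proof}
We treat a window as the case $J=1$, $B=\emptyset$. In both cases $T/100\le h\lesssim2T$. We first remove the defect, using new modes whose densities are merely bounded above. We then raise these densities to the common height.

\emph{Removing the defect.} For a signal $F$ on $G=Z_j\times Y$ and $x\in\Sigma$, put
\[
\Psi=\E_{t,y}\,1_{A_x}\sqrt{1-F^2}.
\]
This is at least the defect at $x$, and initially it is at most $2^{-a/2}$. We perform $\ell=\lceil C(S+d)\rceil$ rounds. After $i$ rounds the degree in $t$ will be at most $K=12^i\lceil2^S\rceil$, and $\Psi$ will be at most $\psi=2^{-a/2}(1-c)^i$.

Let $\Lambda(t)=(\sin\pi Kt)^2/(K\sin\pi t)^2$. Its translates by the multiples of $1/K$ sum to $1$, and $\Lambda(t)>4/5$ for $|t|\le1/(4K)$. For signs $\varepsilon_{l,y}$ put
\[
\xi=\cos(2\pi(9Kt+t_1))\sum_{l=1}^K\varepsilon_{l,y}\Lambda(t-t_0-l/K),\qquad g=\tfrac12\,1_{A_x}(1-F^2)\,\xi .
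\]
Then $|\xi|\le1$ and $|F\pm g|\le1$, and the $t$-frequencies of $g$ lie in $\cK=\{k:6K<|k|<12K\}$. The sum over $l$ has modulus at least $3/5$ on a fixed half of the circle, translated by $t_0$. Averaging over $t_0,t_1$, we can therefore choose them so that $\E\,1_{A_x}\sqrt{1-F^2}\,\xi^2\ge c\Psi$ for every choice of signs.

On $A_x$ we have $1-(F\pm g)^2=(1-F^2)(p\mp\xi F)$, where $p=1-\xi^2(1-F^2)/4$. The square of the mean of the two numbers $\sqrt{p\mp\xi F}$ is $\frac12(p+\sqrt{p^2-\xi^2F^2})\le1-\xi^2/4$. Hence
\begin{equation}\label{Contraction}
\tfrac12\sum_\pm\E\,1_{A_x}\sqrt{1-(F\pm g)^2}\le(1-c)\Psi .
\end{equation}

We choose the signs by Spencer's theorem \cite{Spencer}, \cite{LM}: given $m'\ge m$ linear forms in $m$ variables with coefficients in $[-1,1]$, there are signs at which every form is at most $C\sqrt{m\log(2m'/m)}$ in modulus. Put $\Delta=K|G|$. The real and imaginary parts of the numbers $\Delta\wh g(k,\eta)$ are $O(\Delta)$ linear forms in the signs. The coefficient of $\varepsilon_{l,y}$ in each is bounded by
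\[
K\,\E_t\,1_{A_x}(1-F^2)\Lambda(t-t_0-l/K)\le1,
\]
and the mean of these bounds is at most $\psi$. So at most $\sqrt\psi\,\Delta$ of them exceed $\sqrt\psi$. Applying the theorem separately to those variables and to the others makes every form $O(\psi^{1/5}\sqrt\Delta)$. That is,
\begin{equation}\label{g-Bound}
|G||\wh g(k,\eta)|^2\le C\psi^{2/5}/K .
\end{equation}

Apply Lemma~\ref{Placement} to $\cK$ with modulus $24K+1$ and $\omega=1/2$, so that $V$ has order $P/K^2$. Let $h_i$ be the current height, with $h_0=h$. Put $\nu_i=C_1\psi^{2/5}$ for a large absolute constant $C_1$, and $h_{i+1}=h_i+J\nu_i$. Since $\sum\nu_i\le C2^{-a/5}$, all $h_i$ lie in $[h,2h]$. Adjoin a router with
\[
q\approx T',\quad N_1=\lfloor qh_i/h_{i+1}\rfloor,\quad N_2=N_3=VR,\quad\text{where } R=\lfloor q\nu_i/(h_{i+1}P)\rfloor .
\]
Let $\sigma$ be a mask of type $1$ on $N_1$ \emph{main} rows, and allot $R$ \emph{spare} rows to each pair $(j,u)$. This uses almost all rows. Let $w$ be a mask of type $2$ on the rows of the pairs $(j,u)$ with $u\in\cU(x)$. Replace $F$ by $F\otimes\sigma+g\otimes w$, and $A_x$ by its product with the router.

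The spectra of $\sigma$ and $w$ are disjoint, so $\sigma w$ takes the values $1$ and $-1$ equally often. Thus \eqref{Contraction} gives the next bound on $\Psi$. In a channel of $(j,u)$ the new modes have $(k,x)\in\cC_u$, so their positions are distinct. By \eqref{g-Bound} their densities are at most
\[
C\frac{\psi^{2/5}}{K^2}\cdot\frac q{VR}\le C\frac{\psi^{2/5}}{\nu_i}\,h_{i+1}\le\frac{h_{i+1}}2 .
\]
Earlier densities are multiplied by $\approx h_{i+1}/h_i$ on the spectrum of $\sigma$.

After the last round we have signals $F^*$ on $G^*=Z_j\times Y^*$, of defect at most $2^{-d-2}$ and cost at most $C(S+d)$. Put $h^*=h_\ell$. For a spare row $\rho$ of $(j,u)$ in any round, let $Z_\rho$ be its plane and write $G^*=G_\rho\times Z_\rho$. Add pairs with $k=\pm1$ to the set $\cC_u$ of that round, to obtain a symmetric set $\cC_\rho$ that is mapped bijectively onto $\Pi$. Say that $\rho$ \emph{owns} the frequencies that lie in its channel and in main channels in all later rounds. No frequency has two owners.

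\emph{Raising the densities.} There are at most $CT'\sum\nu_i\le T'$ spare rows, so they form a list of height $T'$. Take a system for it as in the hypothesis, with group $Y'$, height $h'$, sets $B',\Phi'_\rho$, mask $\sigma'$, and signals $H_{\rho,\beta}$. Put
\[
h^\sharp=(1-\gamma)h^*/\mu(B'),\qquad w_0\approx h^\sharp/(h'|G_\rho|).
\]
One value of $w_0$ serves for all $\rho$.

Fix $j,\alpha,x$. A \emph{piece} is a triple $(\rho,k,\eta)$ in which $\rho$ is a spare row of $j$, $(k,x)\in\cC_\rho$, $kx\in\Sigma$, and $\eta\in\wh{G_\rho}$. Its \emph{weight} is $|k|w_0$. For the rows of round $i$, the sum of $|k|$ over the possible $(\rho,k)$ is at most $CK^2VR+PR\le C\nu_iT'/h^*$. Also $h^\sharp/h'\le100h^*/T'$, by the bound on the yield. So the total weight is at most $C\sum\nu_i\le\gamma/4$.

We have $cX^{-6}|G^*|^{-1}\le w_0\le|G_\rho|^{-1}\le X^{-12\ell}$. Lemma~\ref{Weights} below therefore supplies a group $U$ with an even flat mask, an even flat pattern $u_0$ of height $\approx1-\gamma$, and an even flat pattern $u_{\rho,k,\eta}$ for each piece. These patterns have disjoint supports and do not depend on $\alpha$. The height of $u_{\rho,k,\eta}$ is $|k|w_0/\vartheta^2$ for a number $\vartheta=\vartheta_{\rho,k,\eta}$ with $1-2^{1-d}\le\vartheta^2\le1$. With $(y,z,y')\in G_\rho\times Z_\rho\times Y'$, define
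\[
F^\sharp=F^*\otimes\sigma'\otimes u_0+\sum_{(\rho,k,\eta)}\vartheta\,
H_{\rho,\beta}\big(kt+\langle\eta,y\rangle+\varphi,\ kx,\ (z,y')\big)\otimes u_{\rho,k,\eta}.
\]
The numbers $\beta$ and $\varphi$ depend on the piece, as follows. Let $\zeta$ run over the spectrum of $\rho$. If $\rho$ does not own the frequencies $(\eta,\zeta)$, put $\beta=\varphi=0$. If it does, then by construction $\wh{F^*}(k,x,(\eta,\zeta))=\Theta\,\wh\rho(\zeta)$ with $\Theta$ independent of $\zeta$. These modes have a common density $D\le h^*$. Put $\beta^2=1-D/h^*$, and choose $\varphi$ so that $\overline\Theta\,e(\varphi)$ is purely imaginary.

The supports in $U$ are disjoint, so $|F^\sharp|\le1$. Take the union of the evident sets $A_x$ of the summands. The defect is then at most
\[
2^{-d-1}+\tfrac12\gamma(\delta'+2^{1-d})\le2^{-d}+\gamma\delta'.
\]

It remains to find the chart and the densities. In the summand of $(\rho,k,\eta)$, a mode $(k',kx,(\zeta,\eta'))$ of $H_{\rho,\beta}$ produces the modes $(k'k,x,(k'\eta,\zeta,\eta',\eta''))$, with $\eta''\in\wh U$. On the spectrum of $u_{\rho,k,\eta}$ its density is multiplied by $|G_\rho|w_0\approx h^\sharp/h'$.

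Suppose that $\eta'\in\Phi'_\rho$. Only pieces with this $\rho$ contribute. The position determines $k'$ and $kx$, by the chart of $H_{\rho,\beta}$, which is independent of $\beta$. It then determines $(k,x)\in\cC_\rho$, and also $\eta$, since $k'$ is coprime to $|G_\rho|$. Conversely, every position above an occupied position of $H_{\rho,\beta}$ arises in this way. By (S2), whose exceptional set is independent of $\beta$, the density here is $\lesssim h^\sharp$ and almost always $\approx h^\sharp$.

Suppose that $\eta'\in B'$. By (S3), only $k'=\pm1$ occurs, and a piece contributes only at frequencies owned by its row. At a position with owner $\rho$ and first coordinate in $\Sigma$, there is just one mode, given by $\cC_\rho$. Its coefficient is a real multiple of $\Theta$, from $F^*$, plus a real multiple of $e(\varphi)$, from one piece. The two are perpendicular, so their densities add. The sum is $\lesssim$, and almost always $\approx$,
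\[
Dh^\sharp/h^*+\beta^2h^\sharp=h^\sharp .
\]
Positions with first coordinate in $-\Sigma$ follow by conjugation.

Finally, let $\Gamma$ be the product of the main channels of all rounds with $B'\times\wh U$. Over $\Gamma$ we have only the original signal times a fixed even pattern of height $\approx h^\sharp/h$, and $\mu(\Gamma)\approx(1-\gamma)h/h^\sharp$.

Take $B^\sharp=B\times\Gamma$. Let $\Phi_j^\sharp$ consist of $\Phi_j\times\Gamma$, the frequencies over $B'$ owned by the spare rows $\rho$ of $j$, and all frequencies over their sets $\Phi'_\rho$. The new mask is the product of the old one, the masks $\sigma$ of all rounds, $\sigma'$, and the flat mask on $U$. The three cases verify (S1)--(S3), with exceptional sets independent of $\alpha$, and give the claims about yield and retention. The group is $Y^*\times Y'\times U$. The complexity is at most that of the $H_{\rho,\beta}$ times a bounded power of that of $F^*$. This gives the cost.
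\end{proof}

Two auxiliary facts were used above.

\begin{lemma}\label{Unimodular}
Choose $m_1$ of the $m_0$ arcs of an equal division of $\T$, and let $m$ be a multiple of $m_1$. There is a trigonometric polynomial with $m$ consecutive coefficients of modulus $1$ that is $O(\sqrt{mm_0/m_1}+m_0^2)$ everywhere and $O(m_0^2)$ at distance at least $1/m_0$ from the chosen arcs.
\end{lemma}
\begin{proof}
Put $l=m/m_1$. For each chosen arc $[t_0,t_0+1/m_0]$ form
\[
\sum_{0\le i<l}e\big(i(t-t_0)-i^2/(2lm_0)\big),
\]
and concatenate the coefficient sequences. Each sum is $O(\sqrt{lm_0})$ by van der Corput's second derivative test. It is $O(m_0)$ at distance at least $1/m_0$ from its arc, by the Kusmin--Landau inequality \cite[Theorems 2.1 and 2.2]{GK}. Any $t$ is closer than this to at most four arcs.
\end{proof}

\begin{lemma}\label{Weights}
Let $0<\gamma\le1/2$ and $2^dK/\gamma=X^{o(1)}$, with $d$ an integer. Put $m=d+1+\lceil\log_2\log_2 2K\rceil$, and let $0<w_0\le X^{-3m-5}$. There is a group $U$ of order at most $w_0^{-C}$, with an even flat mask and an even flat pattern $u_0$ of height $\approx1-\gamma$, having the following property. For any numbers $w_1,w_2,\dots\in[w_0,Kw_0]$ with sum at most $\gamma/4$, there are even flat patterns $u_1,u_2,\dots$ with heights in $[w_i,(1+2^{1-d})w_i]$ such that $u_0,u_1,\dots$ have disjoint supports.
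\end{lemma}
\begin{proof}
For each integer $i$ with $-d\le i<m-d$, take a pair of blocks of sizes $X^2$ and $2^{2^i}X^2$. The product $N$ of the larger sizes is at most $X^{3m}$. Adjoin a router with parameters $(q/(1-\gamma),q,q;q)$, where $q^2N/(1-\gamma)\approx1/w_0$. Multiply the patterns of types $1$ and $2$ on $q$ rows by the flat masks of the $2m$ blocks. This gives $u_0$ and the flat mask. A proportion $\approx\gamma$ of the cells of the first block of the router is unused by $u_0$.

Now multiply an unused cell, a cell of $\F_q^2$, a cell of one block from each pair, and the flat masks of all remaining blocks. The result is flat of height $\approx2^vw_0$. By choosing the blocks we can make $v$ any multiple of $2^{-d}$ in $[0,\log_22K]$, and this provides the required heights. For a fixed $v$ and a fixed unused cell, these patterns have disjoint supports that cover almost everything above that cell. So we may fill the unused cells one at a time, leaving at most one partly filled cell for each $v$. There are $X^{o(1)}$ values of $v$, and the measure required is $\lesssim\gamma/2$, so there is enough room.
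\end{proof}

\section{Combining Windows}\label{Combining}
All windows in this section are plain. A window of small defect may still vanish on a large set, and our first operation fills that set. Call a window \emph{balanced} if its group has a flat mask. Any group $G$ acquires a flat mask $\sum_{y}1_y\otimes r_y$ when we adjoin a block of size $|G|$, the $r_y$ being distinct products of two rows. Multiplying by the flat mask of this block makes a window balanced, at a constant multiple of its cost.

\begin{lemma}\label{Fill}
Let $W,W'$ be windows with heights $h,h'\ge1/100$, defects at most $\delta,\delta'$, and costs at most $S,S'$. Let $W'$ be balanced and $d\ge1$. There is a balanced window with defect at most $\delta+\delta'+2^{-d}$, cost at most $S'+C(S+d)$, and height
\[
h^*\ge1-(1-h)(1-h')-\delta-2^{1-d},
\]
which retains $W$ over a cone of measure $\approx h/h^*$.
\end{lemma}
\begin{proof}
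Let the groups be $Y,Y'$, and let $\sigma'$ be a flat mask on $Y'$. Divide $(0,1/2)$ into $M=\lceil2^{S+d}\rceil$ equal intervals $I$. For each, one of the multipliers $k_I=\pm M$ maps $I$ onto $(0,1/2)$ modulo $1$. Let $\mathcal P$ be the set of pairs $(I,y)$ such that $I$ lies within a step of $W$ and $y\notin A_s$ there. By \eqref{Parseval}, $|\mathcal P|/(M|Y|)$ is at least $1-h-\delta-2^{-d}$, up to a negligible error.

Adjoin a router with $N_2=N_3=X^3$, $N_1\approx hM|Y|N_2/h'$, and $q\approx N_1+|\mathcal P|N_2$. On disjoint sets of rows take a mask $\sigma$ of type $1$ and masks $w_{I,y}$ of type $2$. Form
\[
W\otimes\sigma'\otimes\sigma+\sum_{(I,y)\in\mathcal P}1_I(s)\,1_y\otimes W'(k_It,k_Is,\cdot)\otimes w_{I,y}.
\]
The summands have disjoint supports and lie in disjoint channels. In its own channels each has a chart, and its density is $\lesssim$, and almost always $\approx$,
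\[
h^*=\frac{hq}{N_1}\approx\frac{h'}{M|Y|}\cdot\frac q{N_2}\approx h+\frac{h'|\mathcal P|}{M|Y|}.
\]
To balance the result, it suffices to adjoin a block for the product of $Y$ and the router.
\end{proof}

The second operation concerns the way in which a chart depends on $\eta$. If the mode $(k,s,\eta)$ occupies the position $(\theta,\eta)$, put $\kappa(\theta,\eta)=ks\in\R$. At unoccupied positions let $\kappa(\theta,\eta)$ be the representative of $\theta$ in $[-1/2,1/2)$. Thus $\kappa\equiv\theta\pmod1$, and $|\kappa|\le K/2$ if the complexity is at most $K$. The \emph{drift} of the window is
\[
\max_{v\in\Z^2,\ \|v\|_\infty\le X}\ \mu\{(\theta,\eta):\kappa(\theta,\eta+v)\ne\kappa(\theta,\eta)\}.
\]
The meaning of $\kappa$ is given by the next lemma, whose proof we postpone to the end of the paper. \emph{Tiny} means $O(\exp(-(\log X)^5))$.

\begin{lemma}\label{Sampling}
Let $W$ be a window of height $h\ge1/100$ on $Y$, and let $Q>X$ and $N$ be integers with $X^{10}Q\le N\le\exp((\log X)^3)$. There is $w:\{0,\dots,N-1\}\times Y\to[-1,1]$ whose transform
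\[
\wh w(\xi,\eta)=\E_{z,y}\,w(z,y)\,e(-z\xi/Q-\langle\eta,y\rangle)\qquad(\xi\in\R/Q\Z)
\]
is tiny unless $\xi\equiv\kappa(\xi,\eta)\pmod Q$. In that case $N|Y||\wh w(\xi,\eta)|^2/Q\lesssim h$. Moreover this quantity then differs negligibly from the density at $(\xi,\eta)$, unless $\xi$ modulo $1$ lies in one of $X^{o(1)}$ intervals of negligible total length.
\end{lemma}

We apply this to pairs. Take two windows whose groups have product $Y$, and sample each with the same $Q$ and $N$. The product of the samples is a function $w(z,y)$ on $\{0,\dots,N-1\}^2\times Y$. Let $\kappa(\theta,\eta)\in\R^2$, for $\theta\in\T^2$ and $\eta\in\wh Y$, be the pair of their functions $\kappa$. Then $\wh w(\xi,\eta)$ is tiny unless $\xi\equiv\kappa(\xi,\eta)\pmod Q$, and in that case
\begin{equation}\label{Pair}
N^2|Y||\wh w(\xi,\eta)|^2/Q^2\lesssim\text{the product of the two heights},
\end{equation}
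with $\approx$ for almost all $(\xi\bmod1,\eta)$. The last assertion also holds when $\xi$ is confined to $p^{-1}\Z^2$ with $p>X$, because densities are step functions of $\theta$ with $X^{o(1)}$ steps.

\begin{lemma}\label{Chain}
Suppose we have $2r+1$ windows with defect at most $\delta$, height at least $1-\delta$, drift at most $\iota$, and cost at most $S$, where $X^{-o(1)}\le\delta\le1/2$. Then there is a window with defect at most $(2r+2)\delta$, height at least $1-(2r+2)\delta$, cost at most $CrS$, and complexity at most $2^S$, whose drift exceeds $(1-(1-\iota)^2)^r$ by at most a negligible amount.
\end{lemma}
\begin{proof}
Call one window $W_0$ and its group $Y_0$. Arrange the others in $r$ pairs, with product groups $Y_1,\dots,Y_r$, and write $Y_l=(\Z/Q_l\Z)^2$. Sample pair $l$ with $Q=Q_{l-1}$ and $N=Q_{l-1}p_l$, where $p_l\ge X^{10}$ is a prime $\approx X^{10}$, to get $w_l$. For $z_l\in(\Z/Q_{l-1}p_l\Z)^2$ and $y\in Y_r$ put
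\[
E=w_1(z_1,z_2)\,w_2(z_2,z_3)\cdots w_r(z_r,y),
\]
where the second argument of $w_l$ is reduced modulo $Q_l$. Write the characters of $z_l$ as $e(z_l\cdot\zeta_l/Q_{l-1})$, with $\zeta_l\in p_l^{-1}\Z^2$. Then
\[
\wh E(\zeta_1,\dots,\zeta_r,\eta_r)=\sum_{\eta_1,\dots,\eta_{r-1}}\ \prod_{l=1}^r\wh w_l(\zeta_l-\eta_{l-1},\eta_l),\qquad\eta_0=0.
\]
\emph{Decode} a frequency $(\zeta_1,\dots,\zeta_r,\eta_r)$ by
\begin{equation}\label{Decode}
\eta_{l-1}=\zeta_l-\kappa_l(\zeta_l,\eta_l)\bmod Q_{l-1}\qquad(l=r,\dots,1).
\end{equation}
Every term of $\wh E$ has a tiny factor, except for one term when the decoded $\eta_0$ is $0$. Delete the Fourier coefficients with decoded $\eta_0\ne0$. They form a symmetric set, and $E$ changes negligibly at every point. Rescale negligibly so that $|E|\le1$.

The new window is $W_0(t,s,z_1)E$, with the sets $A_s$ inherited from $W_0$. Each of its coefficients is a multiple of a single $\wh{W_0}(k,s,\eta_0)$, with $\eta_0$ given by \eqref{Decode}. So it has a chart, and its function $\kappa$ is that of $W_0$ at the decoded $\eta_0$. For a uniformly random frequency, the variables $\eta_0,\dots,\eta_r$ and $\zeta_1,\dots,\zeta_r$ modulo $1$ are independent and uniform. The factors in \eqref{Pair} telescope, since $|Y_l|=Q_l^2$. Hence the new height is the product of all $2r+1$ heights, and $\E E^2$ is $\approx$ the product of the last $2r$. This gives the height and the defect.

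Adding $v$ to the frequency adds $v$ to $\eta_r$ and $v/p_l$ to each $\zeta_l$. Outside an event of negligible probability, the small change in $\zeta_l$ does not alter the step function $\zeta_l-\kappa_l(\zeta_l,\cdot)$. Suppose that $\eta_l$ changes by $v_l$, where $v_r=v$. With probability at least $(1-\iota)^2$, up to a negligible error, $\kappa_l$ is unchanged, and then so are $\eta_{l-1},\dots,\eta_0$. Otherwise $\eta_{l-1}$ changes by a vector $v_{l-1}$ with $\|v_{l-1}\|_\infty\le2^S\le X$. This vector is determined by variables independent of $\eta_{l-1}$ and of $\zeta_{l-1}$ modulo $1$, so the argument can be repeated. After $r$ stages we have the bound on the drift.
\end{proof}

\section{Littlewood Polynomials with Large Merit Factor}\label{Final}
Fix a small $\epsilon>0$, a large integer $L$ depending on $\epsilon$, and a large integer $a_0$ depending on $L$. Put $a_i=L^ia_0$. For a large index $I$ put
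\[
a=a_I,\qquad X=\lceil\exp(a^{1+3\epsilon})\rceil,\qquad b=70L(I+3).
\]
Implied constants may now depend on $\epsilon$. All costs below are $O(a^{1+2\epsilon})$, and so the assumptions made at the start of Section~2 hold.

\begin{proposition}\label{Windows}
There is a plain window with defect and drift at most $2^{-a}$, height at least $1-2^{-a}$, and cost $O(a^{1+\epsilon})$.
\end{proposition}
\begin{proof}
We run three inductions on $i$. In each inductive step put $\gamma=2^{-a_i/10}$ and $d=a_{i+2}$. A \emph{copy} of an object is another one with the same bounds, made with new primes.

(a) \emph{For $i\le I+2$, every list of height at most $X^{b-70Li}$ has a system of defect at most $2^{-a_i}$ and yield $\approx\frac1{80}\prod_{l<i}(1-2^{-a_l/10})>\frac1{100}$.}

Proposition~\ref{Base} gives the case $i=0$. For the step, apply Proposition~\ref{Refine} $10L+1$ times. Each time, the given system is one of level $i$. The auxiliary systems are those of level $i$ the first time, and the results of the preceding application thereafter. The admissible height of a list falls by a factor $X^6$ at each application. The final defect is at most $2^{1-d}+\gamma^{10L+1}\le2^{-a_{i+1}}$. The costs $S_i$ satisfy
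\[
S_{i+1}\le CL(S_i+d).
\]

(b) \emph{For $i\le I+1$, there are balanced windows of defect at most $2^{-a_i}$ and height at least $1-2^{-a_i}$.}

Take $r$ copies of a window with defect at most $\delta$, height at least $h$, and cost at most $S$, where $1/100\le h\le1$. Balance one, and apply Lemma~\ref{Fill} repeatedly with the previous result as $W'$. This gives
\begin{equation}\label{Repeated}
\text{defect}\le r(\delta+2^{-d}),\qquad \text{height}\ge1-(1-h)^r-r(\delta+2^{1-d}),
\end{equation}
at cost at most $Cr(S+d)$. Proposition~\ref{Base}, for the trivial list and $\alpha=1$, gives windows of height at least $1/100$ and arbitrarily small fixed defect. So \eqref{Repeated} gives the case $i=0$.

For the step, apply Proposition~\ref{Refine} to a window of level $i$, using the systems of level $i+2$. The result has defect at most $2^{1-d}$ and height at least $1-2\gamma$. Now use \eqref{Repeated} with $r=11L$. The costs $S'_i$ satisfy
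\[
S'_{i+1}\le CL(S'_i+S_{i+2}+d).
\]

(c) \emph{For $i\le I$, there are windows of defect and drift at most $2^{-a_i}$ and height at least $1-2^{-a_i}$.}

The construction for $i=0$ in (b) gives, at bounded cost, windows whose defect and height are as close as we please to $0$ and $1$. Each has a cone $\Gamma$ of measure $\gtrsim1/80$ over which $\kappa(\theta,\eta)\in[-1/2,1/2)$. It is the product of the cone $B$ of Proposition~\ref{Base} and the cone from the last use of Lemma~\ref{Fill}. The measure of $\{\eta\in\Gamma:\eta+uv\in\Gamma\}$ is the same for all units $u$, and almost all residues are units. Its average over all residues $u$ is at least $\mu(\Gamma)^2$, by the Cauchy--Schwarz inequality on the cosets of the subgroup generated by $v$. So these windows have drift at most $1-1/7000$. Lemma~\ref{Chain}, with a large fixed $r$, now gives the case $i=0$.

For the step, apply Proposition~\ref{Refine} to a window of level $i$ as in (b). Then apply Lemma~\ref{Fill}, taking $W'$ to be a window of level $i+2$ from (b). The result has defect at most $5\cdot2^{-d}$ and height at least $1-5\cdot2^{-d}$. Each of the two operations retains its input over a set of measure at least $1-3\gamma$, and so increases the drift by at most $6\gamma$. The drift is therefore at most $13\gamma$. Lemma~\ref{Chain} with $r=11L$ reduces it to $(26\gamma)^{11L}$ plus a negligible amount, which is less than $2^{-a_{i+1}}$. The costs $S''_i$ satisfy
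\[
S''_{i+1}\le CL(S''_i+S'_{i+2}+S_{i+2}+d).
\]

The constant $C$ in the three recurrences is absolute, and they give $S''_I=O((2CL)^I)$. This is $O(a^{1+\epsilon})$ once $L^\epsilon\ge2C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Given $n$, let $I$ be the largest index with $a^{2+7\epsilon}\le\log n$. Let $S=O(a^{1+\epsilon})$ be an integer bound for the cost in Proposition~\ref{Windows}, and put $K=2^S$. Apply Lemma~\ref{Chain} to copies of that window, with $r=\lceil(6S+a)/(a-1)\rceil=O(a^\epsilon)$. We get a window of complexity at most $K$, cost $O(a^{1+2\epsilon})$, and
\[
\text{height}\ge1-\delta,\qquad\text{drift}\le\delta K^{-6},\qquad\text{where }\delta=(2r+2)2^{-a}.
\]

Take two copies, with product group $Y=(\Z/Q\Z)^2$. Then $\log Q=O(a^{2+6\epsilon})$. We may therefore sample this pair with the same number $Q$ and with $N=\lfloor\sqrt n\rfloor$, obtaining $w$. For $z\in\{0,\dots,N-1\}^2$ put $g(z)=w(z,z\bmod Q)$. For $\zeta\in(\R/Q\Z)^2$ we have
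\[
\wh g(\zeta):=\E_z\,g(z)e(-z\cdot\zeta/Q)=\sum_{\eta\in\wh Y}\wh w(\zeta-\eta,\eta).
\]
Let $M(\zeta)$ be the number of $\eta$ with $\eta+\kappa(\zeta,\eta)\equiv\zeta\pmod Q$. By \eqref{Pair}, $N|\wh g(\zeta)|\lesssim M(\zeta)$, apart from a negligible additive error.

The map $(\theta,\eta)\mapsto\eta+\kappa(\theta,\eta)$ sends uniform measure to $M(\zeta)\,d\mu(\zeta)$. Thus $\E M=1$. Two solutions $\eta$ for the same $\zeta$ have different values of $\kappa$, and differ by a vector $v$ with $\|v\|_\infty\le K$. Hence $M\le CK^2$ and, by the bound on the drift, $\E M(M-1)\le C\delta K^{-4}$. Since $M^4\le M+3M^3(M-1)$, it follows that
\[
\E_\zeta N^4|\wh g|^4\le1+C\delta .
\]
Using only those $\zeta$ with $M(\zeta)=1$, and the case of near equality in \eqref{Pair}, we also obtain
\[
\E_zg^2=\E_\zeta N^2|\wh g|^2\ge1-C\delta .
\]
So the aperiodic autocorrelations of the array $g$ at nonzero shifts have sum of squares at most $C\delta N^4$.

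Put $f_0(x)=\sum_zg(z)x^{z_1+Nz_2}$, and pad it with zero coefficients to length $n$. Each of its autocorrelations at a nonzero shift is the sum of at most two of those of $g$, and each of the latter is used once. Therefore $\|f_0\|_4^4\le(1+C\delta)n^2$.

Choose the coefficients of a Littlewood polynomial $f$ independently, with expectations equal to the coefficients of $f_0$. Their variances sum to $n-\|f_0\|_2^2\le C\delta n$. Expanding the fourth moment shows that the expected value of $\|f-f_0\|_4^4$ is at most $C(\delta n)^2+Cn$. So for some choice,
\[
\|f\|_4\le(1+C\sqrt\delta)\sqrt n .
\]
Since $a\ge(\log n)^{1/(2+7\epsilon)}/L$, we have $C\sqrt\delta\le\exp(-(\log n)^{1/2-2\epsilon})$ for large $n$. As $\epsilon$ was arbitrary, the theorem follows.
\end{proof}

It remains to justify the sampling lemma.

\begin{proof}[Proof of Lemma~\ref{Sampling}]
For each step $J$ of $W$ choose $\phi_J:\R\to[0,1]$ that vanishes within distance $1/X$ of the complement of $J$, equals $1$ at distance more than $2/X$ from it, and satisfies $|\phi_J^{(r)}|\le X^{2r}$ for $r\le(\log X)^5$. Such a function is obtained by repeatedly convolving the indicator of an interval with a short box kernel. Put
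\[
w(z,y)=\sum_J\phi_J(s)\,W(Ns^2/Q,s,y),\qquad s=z/(2N).
\]
With $\tau=2N/Q\ge X^{10}$, Poisson summation gives
\[
\wh w(\xi,\eta)=2\sum_{J,k}\ \sum_{m\in\Z}\wh W(k,J,\eta)\int\phi_J(s)\,e\big(\tau(ks^2/2-(\xi+mQ)s)\big)\,ds .
\]
Put $s_0=(\xi+mQ)/k$. If $s_0\notin J$, the derivative of the phase has modulus at least $\tau(1/X+\operatorname{dist}(s_0,J))$ on the support of $\phi_J$. Each integration by parts then gains a factor $X^{-1}(1+\operatorname{dist}(s_0,J))^{-1}$ or better. After $\lfloor(\log X)^5\rfloor$ of them, the sum of all such terms is seen to be tiny.

A nonzero term with $s_0\in J$ comes from a mode $(k,s_0,\eta)$ at the position $(\xi,\eta)$. Since $W$ has a chart, there is at most one such term, and if it exists then $\xi+mQ=\kappa(\xi,\eta)$. By Fourier inversion and the Fresnel integral, its integral has modulus
\[
\frac1{\sqrt{\tau|k|}}\left|\int\wh{\phi_J}(\omega)\,e\Big(\omega s_0-\frac{\omega^2}{2\tau k}\Big)\,d\omega\right|
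=\frac{\phi_J(s_0)+O(X^{-2})}{\sqrt{\tau|k|}},
\]
because $\int\omega^2|\wh{\phi_J}(\omega)|\,d\omega=O(X^8)$. Thus $N|Y||\wh w|^2/Q$ is, up to a negligible error, $\phi_J(s_0)^2$ times the density $2|Y||\wh W|^2/|k|$. Finally, $\phi_J(s_0)=1$ unless $\xi$ is within $2|k|/X$, modulo $1$, of $k$ times an endpoint of a step.
\end{proof}

\end{document}
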